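\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Er}{\mathsf{E}_r}
\newcommand{\Ed}{\mathsf{E}_d}

\begin{document}

\title{Layered Exact-Repair Regenerating Codes and Their Exponent Region Via Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian, Aggarwal and Vaishampayan built exact-repair regenerating codes from block designs and two layers of erasure codes. They showed that these codes attain the whole region of redundancy and data-rate exponents when $n-k$ and $n-d$ are fixed. We give a short, self-contained proof of both the construction and the exponent theorem. The converse comes down to the area of a triangle, and the inner layer alone attains the region. The outer layer is supplied by a union bound, without determinants or linearized polynomials, over any field with more than $\binom{n}{k}$ elements.
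\end{abstract}

\section{Introduction}

A distributed storage system keeps a message on $n$ nodes so that any $k$ of them determine it. In the regenerating code model of Dimakis {\em et al.} \cite{Dimakis}, a lost node must also be recoverable from short transmissions by any $d$ others. Repair is called exact if it restores the very content that was lost. The two ends of the tradeoff between storage and repair bandwidth, the minimum storage (MSR) and minimum bandwidth (MBR) points, are achievable under exact repair \cite{Rashmi,Cadambe,Shah}.

Codes that beat time-sharing between these ends were found by Tian, Aggarwal and Vaishampayan \cite{TAV} and, independently, by Sasidharan and Kumar \cite{SK}; the two works were later merged in \cite{Merged}. A short maximum distance separable (MDS) codeword is placed on each block of a design, and an outer code adds $T$ parities to the $M$ message symbols. The main theorem of \cite{TAV}, Theorem~3 there, says that these codes attain all the exponents that any exact-repair code can attain as $n$ grows with $n-k$ and $n-d$ fixed. Later work improved the tradeoff or the field size \cite{Senthoor,Elyasi,Duursma}, and the tradeoff for $k=d$ has recently been determined \cite{Tian26}. None of these later results is needed here.

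Much of the effort in \cite{TAV} goes into the outer code. The Schwartz--Zippel lemma is applied to a determinant, and an appendix shows by a block-matrix construction that this determinant is not identically zero. This requires a field of size $q>\binom{n}{k}TM$, and the details are given for $d=n-1$. The shortest alternative we know is the precoding of \cite{SK,Merged}. It is explicit, but it rests on interpolation of linearized polynomials over an extension field of large degree. For the exponent theorem we know only the proof in \cite{TAV}, which optimizes over a family of cut-set inequalities and estimates $T$ by binomial sums. The asymptotic result in \cite{Merged} concerns a coarser limit.

In this work we prove the theorem of \cite{TAV} in full, with three simplifications.
\begin{itemize}
\item We count the words that a failure can hide, instead of computing the rank of what survives. They form a space of dimension at most $T$, and $T$ random parities detect all of them with probability greater than $1-1/(q-1)$. This replaces the determinant and the appendix, covers every $d$ at once, and needs only $q>\binom{n}{k}$.
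\item A single cut-set inequality bounds the redundancy below by the area of a triangle, so nothing has to be optimized.
\item The exponents use only the fact that each block costs at most $n-k$ parities. In particular, they are attained with no outer code at all.
\end{itemize}
The codes themselves are those of \cite{TAV,SK}; the ones with no outer layer are the canonical codes of \cite{SK,Merged}. The union bound is the classical argument behind the Gilbert--Varshamov bound for linear codes (see \cite{MS}), and random global parities on top of local ones are familiar from maximally recoverable codes \cite{Gopalan}. Our contribution is the shorter proof and the smaller field bound that comes with it.

Section~\ref{sec:def} fixes the model, and Section~\ref{sec:example} shows the idea on an example. Section~\ref{sec:codes} establishes the codes, Section~\ref{sec:perf} proves the exponent theorem, and Section~\ref{sec:conc} concludes. The example and the two propositions recover the remaining results of \cite{TAV}; the main theorem does not depend on them.

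\section{Problem Definition and Preliminaries}
\label{sec:def}

Throughout, $1\le k\le d\le n-1$, $I_n=\{1,\ldots,n\}$ and $x^+=\max(x,0)$.

\subsection{Exact-Repair Codes and the Exponent Region}

\begin{definition}
In an $(n,k,d)$ exact-repair regenerating code, each of $n$ nodes stores a function of a message, and the contents of any $k$ nodes determine the message. For every node $f$ and every set of $d$ other nodes, called helpers, each helper sends a function of its content, and these transmissions determine the content of $f$. The logarithms of the sizes of the message, storage and transmission alphabets are denoted by $M$, $\alpha$ and $\beta$. A pair $(\bar\alpha,\bar M)$ is achievable if for every $\epsilon>0$ some code has $\alpha/\beta\le\bar\alpha+\epsilon$ and $M/\beta\ge\bar M-\epsilon$. Its redundancy is $\bar R=n\bar\alpha-\bar M$.
\end{definition}

For codes over $\F_q$ the logarithms are to base $q$. Resources may be wasted in two ways. First, $\bar\alpha$ may be increased. Second, the pair of a code may be scaled by any $\theta\in(0,1]$: take $\ell$ copies of the code, enlarge the transmission alphabet from $K^\ell$ to $\lceil K^{\ell/\theta}\rceil$ letters, and let $\ell\to\infty$.

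\begin{definition}
Fix integers $\tau_1\ge\tau_2\ge1$, and let $k=n-\tau_1$ and $d=n-\tau_2$. The set $\mathcal{E}^{(n)}$ consists of all $(\Er,\Ed)$ for which the pair with $\bar R=n^{\Er}$ and $\bar M=n^{\Ed}$ is achievable. The exponent region $\mathcal{E}$ is the closure of $\limsup_{n\to\infty}\mathcal{E}^{(n)}$.\footnote{Definition~3 of \cite{TAV} prints $\bar M-n\bar\alpha$ for the redundancy, while the proofs there use $n\bar\alpha-\bar M$. Our proof applies whether the upper limit is read set-theoretically or as the set of subsequential limits.}
\end{definition}

\subsection{A Cut-Set Bound, and the MSR and MBR Points}

We need only the weakest case, $k=d=n-1$, of the bound in \cite{Dimakis}. Its standard proof is included for completeness.

\begin{lemma}
\label{lem:cut}
Every achievable pair satisfies $\bar M\le\sum_{i=0}^{n-1}\min(\bar\alpha,i)$.
\end{lemma}
\begin{IEEEproof}
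Fix a helper set for each node, and reveal the node contents in the order $1,\ldots,n$. When node $j$ is reached, the transmissions of all but at most $n-j$ of its helpers are already determined. The number of possibilities for its content therefore has logarithm at most $\min(\alpha,(n-j)\beta)$. The $n$ contents determine the message, so $M\le\sum_{j=1}^n\min(\alpha,(n-j)\beta)$. Divide by $\beta$ and let $\epsilon\to0$.
\end{IEEEproof}

For later comparison, the MSR point is $(d-k+1,\,k(d-k+1))$ and the MBR point is $(d,\,k(2d-k+1)/2)$.

\subsection{MDS Codes and Block Designs}

An $(r,r-m)$ MDS code is a linear code of length $r$ and dimension $r-m$ whose nonzero words have weight greater than $m$. It corrects any $m$ erasures and can be encoded systematically. Reed--Solomon codes provide one over $\F_q$ whenever $q\ge r$ \cite{MS}.

A design $S_\lambda(t,r,n)$, where $2\le t\le r\le n$, is a list $\mathcal{B}$ of $r$-subsets of $I_n$, called blocks, such that every $t$-subset lies in exactly $\lambda\ge 1$ blocks. By double counting, every $s$-subset with $s\le t$ lies in $\lambda_s=\lambda\binom{n-s}{t-s}/\binom{r-s}{t-s}$ blocks. With $N=|\mathcal{B}|$, this gives
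\begin{align}
\lambda_1=\frac{rN}{n},\qquad \lambda_2=\frac{r-1}{n-1}\,\lambda_1.
\end{align}
The complete design, which lists every $r$-subset once, qualifies for every $t\le r$.

\section{An Example $(9,7,8)$ Code}
\label{sec:example}

Let the nodes be the $9$ points of the plane $\F_3^2$, and let the blocks be its $12$ lines. Label the three points of each line $B$ by the elements $a\in\F_3$, and store a symbol $c_{B,a}\in\F_3$ at the point labeled $a$. The code is defined by
\begin{align}
\sum_a c_{B,a}=0\quad\text{for each }B,\qquad\qquad \sum_B\sum_a a\,c_{B,a}=0.
\end{align}
These are $13$ independent checks on $36$ symbols, so $M=23$ and $\alpha=4$.

\textbf{Repair:} Each lost symbol follows from the check on its line. Two points share exactly one line, so $\beta=1$.

\textbf{Reconstruction:} By linearity, it suffices to show that a codeword vanishing outside two nodes is zero. A line containing at most one of the two nodes carries only zeros, by its own check. On the line joining them, the two remaining symbols satisfy $c+c'=0$ and $ac+a'c'=0$ with $a\ne a'$, so they vanish too.

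The MSR point $(2,14)$ and the MBR point $(8,35)$ both satisfy $\bar M=7+7\bar\alpha/2$. Time-sharing thus gives $\bar M=21$ at $\bar\alpha=4$, against $23$ here. With $r$ distinct labels from $\F_q$, the same argument applies to every $S_1(2,r,n)$ and every $q\ge r$. It gives an explicit $(n,n-2,n-1)$ code with $\alpha=(n-1)/(r-1)$, $\beta=1$ and $M=n(n-1)/r-1$, as in \cite[Sec.~IV-A]{TAV}.

\section{Code Constructions}
\label{sec:codes}

\subsection{The Two-Layer Code}

Fix an integer $m$ with $n-d\le m\le n-k$, a design $S_\lambda(m+1,r,n)$, and a systematic $(r,r-m)$ MDS code over $\F_q$. The construction of \cite{TAV} is the case $m=n-d$. For a set $A$ of $n-k$ nodes, put
\begin{align}
T(A)=\sum_{B\in\mathcal{B}}(|B\cap A|-m)^+,\qquad T=\max_A T(A).
\end{align}
The code has parameters
\begin{align}
\label{eq:par}
M=(r-m)N-T,\qquad \alpha=\lambda_1,\qquad \beta=\lambda_2,
\end{align}
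and is specified by a $T\times M$ matrix $S$ over $\F_q$.

\textbf{Encoding:} Extend the message $u\in\F_q^M$ to $(u,Su)$, and cut this vector into $N$ groups of $r-m$ symbols, one for each block. Encode each group with the MDS code, and give one of the resulting $r$ symbols to each node of the block.

\textbf{Repair:} Each helper forwards, without computation, its $\lambda_2$ symbols from the blocks that contain the failed node. At most $n-d\le m$ nodes of such a block are not helpers, so the MDS code restores the lost symbol.

\textbf{Reconstruction:} If $m=n-k$, then $T=0$, there is no outer layer, and any $k$ nodes decode each block separately. In general a random $S$ works.

\begin{theorem}
\label{thm:code}
If $S$ is uniformly random, the probability that some $k$ nodes fail to determine the message is at most
\begin{align}
\label{eq:prob}
\binom{n}{k}\sum_{i=1}^{T}q^{-i}<\frac{1}{q-1}\binom{n}{k}.
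\end{align}
Hence a systematic $(n,k,d)$ exact-repair code with parameters (\ref{eq:par}) exists over every finite field with $q>\binom{n}{k}$.
\end{theorem}
\begin{IEEEproof}
Let $V$ be the space of all ways to place an MDS codeword on each block. The systematic symbols identify $V$ with $\F_q^M\times\F_q^T$, and the code is the subspace $\{(u,Su)\}$. For $|A|=n-k$, let $V_A$ consist of the words of $V$ that vanish on all nodes outside $A$. By linearity, those $k$ nodes fail to determine the message exactly when the code contains a one-dimensional subspace of $V_A$.

In each block $B$, mark $(|B\cap A|-m)^+$ of the positions in $B\cap A$. A word of $V_A$ that vanishes at the marked positions has weight at most $m$ in each block, so it is zero. Thus $\dim V_A\le T(A)\le T$, and $V_A$ has at most $1+q+\cdots+q^{T-1}$ one-dimensional subspaces.

The subspace spanned by $(u,w)\ne0$ lies in the code only if $Su=w$. This is impossible when $u=0$. Otherwise $Su$ is uniform, and the probability is $q^{-T}$. Summing over the subspaces and the sets $A$ gives (\ref{eq:prob}). Finally, if $q>\binom{n}{k}$, this probability is less than one, and the MDS code exists because $q>n\ge r$.
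\end{IEEEproof}

The left side of (\ref{eq:prob}) is at most $\binom{n}{k}T/q$. The theorem therefore contains the bound $\binom{n}{k}TM/q$ of \cite[Prop.~3]{TAV}.

\subsection{Repair With Fewer Transmissions}

Only $r-m$ symbols are needed for each lost symbol, so a total download of $(r-m)\alpha$ suffices. This total can be shared equally among the helpers. For complete designs this is shown in \cite{TAV,SK}, and the averaging used in \cite{SK} works for the other designs too.

\begin{prop}
\label{prop:balance}
Let $m=n-d$. Then $r!$ copies of the code can be repaired with each helper forwarding $(r-m)\alpha/d$ symbols per copy. Consequently the code achieves
\begin{align}
\label{eq:norm}
\bar\alpha=\frac{d}{r-m},\qquad \bar M=\frac{nd}{r}\left(1-\frac{T}{(r-m)N}\right).
\end{align}
\end{prop}
\begin{IEEEproof}
Let $f$ be the failed node and $D$ the helper set. For each block $B\ni f$, read $r-m$ cyclically consecutive nodes of $B\cap D$, using every starting node equally often across the copies. A helper $h$ then sends $\sum_{B\ni f,h}(r-m)/|B\cap D|$ symbols per copy.

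The set $W=(I_n\setminus D)\cup\{h\}$ has $m+1$ elements and contains $f$ and $h$. In the sum above, $|B\cap D|=r+1-|B\cap W|$. By inclusion--exclusion, the number of blocks with $B\cap W=U$ is $\sum_j(-1)^j\binom{m+1-|U|}{j}\lambda_{|U|+j}$, which depends only on $|U|$. So all $d$ helpers have the same load, and their loads add up to $(r-m)\alpha$. Substituting $\alpha=rN/n$ gives (\ref{eq:norm}).
\end{IEEEproof}

\section{Performance Analysis}
\label{sec:perf}

\subsection{Complete Designs Are Best}

\begin{prop}[{\cite[Prop.~4]{TAV}}]
For fixed $(n,k,d)$ and $r$, the complete design maximizes $\bar M$ in (\ref{eq:norm}). Another design does equally well if and only if its $T(A)$ is the same for all $A$.
\end{prop}
\begin{IEEEproof}
For a uniformly random $A$, the size of $B\cap A$ has the same hypergeometric distribution for every $r$-set $B$. Hence, whatever the design, the mean of $T(A)/N$ is
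\begin{align}
\rho=\binom{n}{r}^{-1}\sum_i(i-m)^+\binom{n-k}{i}\binom{k}{r-i}.
\end{align}
So $T/N\ge\rho$, with equality exactly when $T(A)$ is constant. For the complete design it is constant by symmetry.
\end{IEEEproof}

\subsection{The Exponent Region}

\begin{theorem}[{\cite[Thm.~3]{TAV}}]
\label{thm:main}
For all fixed $\tau_1\ge\tau_2\ge1$, the region $\mathcal{E}$ is the set of pairs satisfying
\begin{align}
\label{eq:region}
\Ed\le\Er+1,\qquad 2\Ed\le\Er+2,\qquad \Ed\le2.
\end{align}
It is attained by the codes of Section~\ref{sec:codes} on complete designs, for any fixed $m$ with $\tau_2\le m\le\tau_1$.
\end{theorem}

The choice $m=\tau_2$ is the code of \cite{TAV}. The choice $m=\tau_1$ has no outer layer, so the region itself is determined without Theorem~\ref{thm:code}.

\begin{IEEEproof}
For the converse, take a pair in $\mathcal{E}^{(n)}$ and put $x=\bar M/n=n^{\Ed-1}$. Lemma~\ref{lem:cut} gives $x\le\bar\alpha$, $x\le n/2$, and
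\begin{align}
\bar R\ \ge\ \sum_{i=0}^{n-1}(\bar\alpha-i)^+\ \ge\ \sum_{i=0}^{n-1}(x-i)^+\ \ge\ \max\left(x,\frac{x^2}{2}\right).
\end{align}
In the last step, $x$ is the first term of the sum, and $x^2/2=\int_0^n(x-y)^+\,dy$ is the area of the triangle lying under it. Taking logarithms to base $n$,
\begin{align}
\Ed\le2,\qquad \Er\ge\Ed-1,\qquad \Er\ge2\Ed-2-\log_n2.
\end{align}
Every limit of such pairs as $n\to\infty$ therefore satisfies (\ref{eq:region}).

For the forward part, take the complete design with block size $2\tau_1\le r\le n$, over a field with $q>\binom{n}{k}$. Since $|B\cap A|\le\tau_1$, we have $T\le(\tau_1-m)N$. By (\ref{eq:par}), at least $(r-\tau_1)N\ge rN/2$ of the $n\alpha=rN$ stored symbols are data, and at most $\tau_1N$ are redundant. Also $\bar\alpha=(n-1)/(r-1)\ge n/r$. Hence
\begin{align}
\label{eq:ach}
\bar M\ge\frac{n^2}{2r},\qquad \frac{\bar R}{\bar M}\le\frac{2\tau_1}{r}.
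\end{align}
Now let $(\Er,\Ed)$ satisfy all three inequalities in (\ref{eq:region}) strictly, and choose
\begin{align}
r=\min\left(n,\left\lfloor n^{2-\Ed}/2\right\rfloor\right).
\end{align}
This tends to infinity, so for large $n$ the bounds (\ref{eq:ach}) apply and give $\bar M\ge n^{\Ed}$. Scale the pair down until $\bar M=n^{\Ed}$. The ratio $\bar R/\bar M$ does not change, so
\begin{align}
\bar R\le\frac{2\tau_1n^{\Ed}}{r}=O\left(n^{\Ed-1}+n^{2\Ed-2}\right)=o\left(n^{\Er}\right).
\end{align}
Increase $\bar\alpha$ until $\bar R=n^{\Er}$. This shows that $(\Er,\Ed)\in\mathcal{E}^{(n)}$ for all large $n$. Every pair satisfying (\ref{eq:region}) becomes strict when $\Ed$ is lowered slightly, so taking the closure finishes the proof.
\end{IEEEproof}

Time-sharing falls short of this region. Both extreme points satisfy
\begin{align}
\bar M\le\bar R+(d-k+1)n,
\end{align}
because $\bar M=k(d-k+1)$ and $\bar R\ge0$ at the MSR point, while $2\bar M\le d(d+1)\le n\bar\alpha$ at the MBR point. The inequality survives convex combinations and both kinds of waste. Time-sharing is thus confined to $\Ed\le\max(1,\Er)$, and it misses, for example, the point $(\Er,\Ed)=(1,3/2)$ of $\mathcal{E}$.

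\section{Conclusion}
\label{sec:conc}

The exponent theorem of \cite{TAV} follows from one cut-set inequality and a count of parities per block. The two-layer codes attaining it exist by a union bound, for every design and every field with more than $\binom{n}{k}$ elements. As in \cite{TAV}, the general outer code is shown to exist but is not written down. The codes of Section~\ref{sec:example} are explicit, and so are those with $m=n-k$, which already attain the whole region.

\end{document}
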